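\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{ourthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gF}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}

\title{Open and dense divergence of geometric normalizations}
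\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analytic local diffeomorphism of $(\R^2,0)$ whose linear part is an irrational rotation preserves a unique formal foliation by closed curves. Chenciner, Sauzin and Wei proved that this foliation, and with it every geometric normalization, diverges for a residual set of maps. When a finite jet is prescribed, they need a hypothesis on the jet or on the rotation number. We show that divergence holds on an open and dense set, for every irrational rotation number and every jet, and that this is already true among polynomial maps of bounded degree. Openness comes from an a priori estimate: for maps of a given non-conservative type, the foliation either diverges or converges on a bidisc of locally uniform size.
\end{abstract}

\tableofcontents

\section{From generic to stable divergence}\label{secintro}

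Identify $\R^2$ with $\C$. Let $\om$ be irrational, let $\la=e^{2\pi i\om}$, and let $\gF_\om$ be the set of formal maps
\[
F(z)=\la z+\sum_{p+q\ge2}F_{pq}z^p\bar z^q,\qquad F_{pq}\in\C .
\]
When $\bar z$ is replaced by an independent variable $w$, a series $L(z)$ becomes a series $L(z,w)$, and the pair $(F,\ov F)$ becomes a formal self-map of $(\C^2,0)$. We keep the letters $L$ and $F$ for these complex extensions. The following notions are due to Chenciner, Sauzin and Wei \cite{CSW}.

\begin{definition}
A \emph{geometric normalization} of $F\in\gF_\om$ is a formal diffeomorphism $\Phi$, tangent to the identity, such that $|\Phi\circ F\circ\Phi^{-1}(z)|^2$ is a series in $|z|^2$. A real formal series $L(z)=|z|^2+O(|z|^3)$ is \emph{admissible} for $F$ if
\begin{equation}\label{eqadm}
L\circ F=\Gamma\circ L\qquad\text{for some }\Gamma(R)=R+O(R^2)\in\R[[R]].
\end{equation}
The map $F$ is \emph{formally conservative} if $\Gamma=\mathrm{Id}$.
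\end{definition}

The admissible series are the series $|\Phi|^2$, with $\Phi$ a geometric normalization. They all have the same formal level curves, which make up \emph{the foliation of $F$}. The foliation is called \emph{analytic} if some admissible series converges, and \emph{divergent} otherwise. It is divergent exactly when all geometric normalizations diverge. All normalizations in the usual sense then diverge as well.

For $0<\De\le\infty$, put $B_\De=\{|z|<\De,\ |w|<\De\}$. Let $\gF_\om^\De$ be the space of those $F\in\gF_\om$ that are holomorphic on $B_\De$, with the compact-open topology. For $N\ge1$ and an $N$-jet $J(z)=\la z+\sum_{2\le p+q\le N}J_{pq}z^p\bar z^q$, put
\[
\gF_{\om,J}^\De=\{F\in\gF_\om^\De\mid F=J+O(|z|^{N+1})\}.
\]
The case $N=1$ gives back $\gF_\om^\De$.

Generic divergence was first studied for conservative systems. It was proved for Hamiltonian normalizations by Siegel \cite{Si}, for area-preserving maps by Zehnder \cite{Z} and Genecand \cite{G}, and for the Birkhoff normal form itself by Krikorian \cite{K}, who decided an alternative of P\'erez-Marco \cite{PM}. Maps that already preserve the foliation by circles were studied in \cite{CSSW}.

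The result closest to ours is \cite[Theorem~1]{CSW}. It says that the foliation diverges on a dense $G_\delta$ subset of $\gF_\om^\De$, and on a dense $G_\delta$ subset of $\gF_{\om,J}^\De$ in each of three cases:
\begin{enumerate}[(a)]
\item $|\la^q-1|\le1/q!$ for infinitely many $q$;
\item $J$ is holomorphic, $\om$ is not a Bruno number and $\De$ is small;
\item $J$ is the jet of an area-preserving map.
\end{enumerate}
Theorem~2 of \cite{CSW} is the analogue for odd maps. Our main theorem removes the hypotheses (a)--(c), replaces ``dense $G_\delta$'' by ``open and dense'', and covers finite-dimensional families.

\begin{ourthm}\label{main}
Let $\om$ be any irrational number, let $0<\De\le\infty$, and let $J$ be any $N$-jet.
\medskip

\noindent (i) There is an open and dense subset of $\gF_{\om,J}^\De$ whose elements are not formally conservative and have a divergent foliation. All their geometric normalizations are therefore divergent.
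\medskip

\noindent (ii) If $J$ is odd, there is such a subset in the space of odd elements of $\gF_{\om,J}^\De$.
\medskip

\noindent (iii) Let $D\ge N+2$, or let $D=N+1$ be odd. There is such a subset, of full Lebesgue measure, in the space of polynomials of degree at most $D$ with $N$-jet $J$. If $J$ is odd, one may also restrict to odd polynomials.
\medskip

\noindent (iv) For every $F\in\gF_\om^\De$ and every odd $d\ge3$, there is such a subset, of full Lebesgue measure, in the plane
\[
\big\{\,F(z)+s\la z|z|^{d-1}+it\la(z+\bar z)^d\ \big|\ (s,t)\in\R^2\,\big\}.
\]
\end{ourthm}

The difficult point is openness. One must prevent a map with divergent foliation from being a limit of maps whose foliations converge on smaller and smaller bidiscs.

To state the estimate that does this, we use the Poincar\'e--Dulac normalization $\Psi_F$ of $F$ that contains no monomial $z^{m+1}\bar z^m$ with $m\ge1$. With $R=|z|^2$ and $\theta=\arg z$, the normal form is a rotation composed with the time-one map of a unique formal vector field:
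\begin{equation}\label{eqNF}
\Psi_F\circ F\circ\Psi_F^{-1}=\la\exp X_F,\qquad X_F=A(R)\,\pa_R+\Om(R)\,\pa_\theta .
\end{equation}
Here $A=\sum_{m\ge2}A_mR^m$ and $\Om=\sum_{m\ge1}\Om_mR^m$ are real series, and $F$ is formally conservative if and only if $A=0$.

\begin{definition}
If $A\neq0$, the \emph{type} of $F$ is the pair $(j,k)$, where $k=\operatorname{ord}A-1$ and $j=\min(k,\operatorname{ord}\Om)$. When $j<k$ we say that the twist is \emph{dominant}.
\end{definition}

In the next theorem the rotation number may vary. We write $\gF^\De$ for the union of the spaces $\gF_\om^\De$ over all irrational $\om$, with the compact-open topology.

\begin{ourthm}\label{gap}
Let $F_*\in\gF^\De$ be of type $(j,k)$. There are $\De_0>0$ and a neighbourhood $\mathcal V$ of $F_*$ in $\gF^\De$ with the following property. If $F\in\mathcal V$ is of type $(j,k)$ and has an analytic foliation, then $F$ has an admissible series that is holomorphic and bounded by $1$ on $B_{\De_0}$.

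Consequently, among the maps of type $(j,k)$, those with an analytic foliation form a closed set.
\end{ourthm}

Thus a non-conservative map with divergent foliation stays divergent under all small perturbations that keep its type, even those that make $\om$ Diophantine. The corresponding statement for formally conservative maps is false. Indeed, by the theorems of Bruno and Yoccoz, the foliation of $\la z(1-z)$ is analytic exactly when $\om$ is a Bruno number (see \cite{Y} and \cite[\S4.1]{CSW}).

When $j=k$, the complex extension of $F$ is a non-degenerate one-resonant germ in the sense of Bracci and Zaitsev \cite{BZ}, who constructed its parabolic basins. For Diophantine multipliers, Chatal and Stolovitch \cite{CS} have recently obtained sectorial normalizations and an analytic classification of such germs. Our proof for $j=k$ uses the same petals, without an arithmetic condition.

The case $j<k$ lies outside that theory, and it cannot be avoided: an area-preserving jet with non-zero twist forces it. In that case most complex orbits leave the domain of $F$ long before $R$ has changed appreciably, so the dynamics alone does not extend the foliation. We combine the dynamics with the Hartogs phenomenon.

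\subsubsection*{Method and plan of the article.}

\begin{enumerate}[--]
\item Section~\ref{secformal} collects the formal facts that we borrow.
\item Section~\ref{secdense} proves divergence almost everywhere on every line with direction $i\la(z+\bar z)^d$, and deduces Theorem~\ref{main} from Theorem~\ref{gap}.
\item Section~\ref{secgap} reduces Theorem~\ref{gap} to an extension property of the slope of the foliation, and proves this property for $j=k$.
\item Section~\ref{sectwist} proves it for $j<k$.
\item Section~\ref{secquest} lists some questions. The appendix proves the form of Hartogs' lemma that we use.
\end{enumerate}

\section{The balanced series and the normal form}\label{secformal}

The divergence of all admissible series can be tested on a single one.

\begin{proposition}[{\cite[\S\S2.2, 3.2, 4.2]{CSW}}]\label{propCSW}
Let $F\in\gF_\om$.
\medskip

\noindent (i) There is a unique series $\tau(x)=-x+O(x^2)$ such that $L(\tau(x),\tau(x))=L(x,x)$ for all admissible $L$. There is a unique admissible series $L_F$, called balanced, such that $L_F(x,x)=-x\,\tau(x)$.
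\medskip

\noindent (ii) If $F$ is analytic and has an analytic foliation, then $L_F$ converges.
\medskip

\noindent (iii) The coefficient $L_{pq}(F)$ of $z^p\bar z^q$ in $L_F$ is a polynomial in the real and imaginary parts of the coefficients of $F$ of degree less than $p+q$.
\end{proposition}

In geometric terms, if a leaf meets the real axis at $x>0$ and at $-x'<0$, then $L_F$ takes the value $xx'$ on it. The balanced series of a normal form is $z\bar z$.

\begin{lemma}\label{lemweight}
Give the weight $m-1$ to the real and imaginary parts of the coefficients of $F$ of degree $m$. Then $L_{pq}$ is weighted homogeneous of weight $p+q-2$.
\end{lemma}

\begin{proof}
For $c>0$, the series $c^{-2}L_F(cz)$ is admissible and balanced for the map $c^{-1}F(cz)$. Apply the uniqueness in Proposition~\ref{propCSW}(i).
\end{proof}

We also use two standard features of the Poincar\'e--Dulac construction. The coefficients of $\Psi_F$ and $X_F$ of degree at most $m$ in $(z,\bar z)$ are polynomials in the real and imaginary parts of the $F_{pq}$ with $p+q\le m$. These polynomials depend continuously on $\la$ away from the roots of unity. Moreover,
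\begin{equation}\label{eqAm}
A_{m+1}=2\Re(\bar\la F_{m+1,m})+\text{a function of the $2m$-jet of $F$}.
\end{equation}

\section{Density of divergence}\label{secdense}

In this section $d\ge3$ is odd, and
\[
P_d(z)=i\la(z+\bar z)^d,\qquad Q_d(z)=\la z|z|^{d-1}.
\]

\subsection{A polynomial example}

The argument for the next lemma is Moser's \cite{M}; see also \cite{CGM}. We include it because we need every odd degree and every irrational $\om$.

\begin{lemma}\label{lemHenon}
The foliation of $H_d(z)=\la z+P_d(z)$ is divergent.
\end{lemma}

\begin{proof}
With $z=x+iy$, the map $H_d$ is the shear $(x,y)\mapsto(x,y+(2x)^d)$ followed by the rotation of angle $\vartheta=2\pi\om$. It preserves area. Along an orbit we have $x_{m-1}=x_m\cos\vartheta+y_m\sin\vartheta$, so the abscissas determine the orbit, and
\[
x_{m+1}+x_{m-1}=2x_m\cos\vartheta-(2x_m)^d\sin\vartheta .
\]
Consider this system with $m\in\Z/q\Z$ and complex unknowns. Looking at the largest $|x_m|$ shows that its solution set is bounded. A bounded algebraic subset of $\C^q$ is finite. Hence $H_d$ has finitely many periodic points of each period.

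Suppose that $L$ is a convergent admissible series. For small $c>0$, the image of the closed curve $\{L=c\}$ is a level curve enclosing the same area, so the curve is invariant. On it $H_d$ preserves the measure $dx\wedge dy/dL$, and is therefore conjugate to a rotation.

A polynomial change of coordinates brings $H_d$ to the form
\[
z\mapsto\la z\big(1+i\be|z|^{d-1}\big)+O(|z|^{d+1}),\qquad \be=\binom{d}{(d-1)/2}.
\]
The angle of the rotation is thus $\vartheta+\be c^{(d-1)/2}(1+o(1))$. It is continuous in $c$ and not constant, so it takes a value commensurable with $\pi$. The corresponding curve consists of periodic points of the same period, a contradiction.
\end{proof}

\subsection{Divergence along lines}

The use of polynomial inequalities in a parameter comes from P\'erez-Marco \cite{PM}. Placing the divergent model at $t=\infty$ is a device that Yoccoz \cite{Y} applied to the quadratic polynomial.

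\begin{proposition}\label{propline}
Let $F\in\gF_\om$ be analytic. For almost every $t\in\R$, the foliation of $F+tP_d$ is divergent.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{propCSW}(ii), there is $C>0$ such that the compact set
\[
E=\big\{t\in[-C,C]\ \big|\ |L_{pq}(F+tP_d)|\le C^{p+q}\text{ for all }p,q\big\}
\]
has measure $|E|>0$. For any $t_0\in\C$, the mean of $\log|t-t_0|$ over $E$ is at least $\log(|E|/2e)$; the worst case is an interval centred at $t_0$. Factorizing, we see that a polynomial $ct^m+\cdots$ of degree at most $m$ has supremum at least $|c|(|E|/2e)^m$ in modulus on $E$.

By Lemma~\ref{lemweight}, $L_{pq}(H_d)=0$ unless $m=(p+q-2)/(d-1)$ is an integer. In that case $L_{pq}(F+tP_d)$ has degree at most $m$ in $t$, and the coefficient of $t^m$ is $L_{pq}(H_d)$. Therefore
\[
|L_{pq}(H_d)|\le\big(C\max(1,2e/|E|)\big)^{p+q}\qquad\text{for all }p,q,
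\]
which contradicts Lemma~\ref{lemHenon}.
\end{proof}

\subsection{Proof that Theorem~\ref{gap} implies Theorem~\ref{main}}

Each space in Theorem~\ref{main} is a real affine subspace $\cA$ of $\gF_\om^\De$ that is invariant under translation by $\R P_d+\R Q_d$ for some odd $d\ge3$. In (i)--(iii), take for $d$ the least odd integer greater than $N$.

By \eqref{eqAm}, adding $sQ_d$ to a map adds $2s$ to $A_{(d+1)/2}$. So $\cA$ contains maps that are not formally conservative. Let $k$ be the least integer such that $A_{k+1}$ is not identically zero on $\cA$. Let $j$ be the least integer below $k$ such that $\Om_j$ is not identically zero on $\cA$; if there is none, let $j=k$.

Let $\cA^*\subset\cA$ be defined by $A_{k+1}\neq0$ and, if $j<k$, by $\Om_j\ne0$. All its elements are of type $(j,k)$. It is the complement of the zero set of a non-zero polynomial in finitely many coefficients. It is therefore open and dense, and it has full measure if $\cA$ is finite-dimensional.

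By Theorem~\ref{gap}, the elements of $\cA^*$ with an analytic foliation form a closed subset of $\cA^*$. By Proposition~\ref{propline}, this subset meets every line parallel to $P_d$ in a null set. It thus has empty interior and, in finite dimension, measure zero by Fubini's theorem. Its complement in $\cA^*$ is the required set.\qed

\section{The a priori estimate}\label{secgap}

\subsection{Preparation}

Suppose that the first assertion of Theorem~\ref{gap} fails. Then there are maps $F_n\to F_*$ of type $(j,k)$, with analytic foliations, such that $F_n$ has no admissible series holomorphic and bounded by $1$ on $B_{1/n}$. Set
\[
K=2k+3,\qquad M=6k+7,\qquad \|\ze\|=\max(|z|,|w|)\quad\text{for }\ze=(z,w).
\]
Let $\Psi_n$ and $X_n$ be the truncations of $\Psi_{F_n}$ and $X_{F_n}$ at degree $M$ in $(z,w)$. They converge as $n\to\infty$. We replace $F_n$ by $\Psi_n\circ F_n\circ\Psi_n^{-1}$ and put $G_n=\la_n\exp X_n$.

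\emph{From now on we mostly omit the index $n$. All statements are for large $n$, and the constants in $O(\cdot)$ do not depend on $n$.}

On a fixed bidisc we have
\begin{equation}\label{eqprep}
F^{\pm1}=G^{\pm1}+O(\|\ze\|^M).
\end{equation}
With $R=zw$, the map $G$ preserves the two vector fields
\[
Y=i(z\pa_z-w\pa_w),\qquad X=\frac{A(R)}{2R}(z\pa_z+w\pa_w)+\Om(R)\,Y .
\]
Here $A=aR^{k+1}+O(R^{k+2})$ and $\Om=bR^j+O(R^{j+1})$ are real polynomials. The number $a$ has a non-zero limit, and so does $b$ if $j<k$.

Let $L$ be the balanced series of the prepared map $F$. By Proposition~\ref{propCSW} and \eqref{eqprep}, it converges and $L=zw+O(\|\ze\|^{M+1})$ as a formal series. There is thus a largest $\eps=\eps_n\in(0,1]$ such that
\begin{equation}\label{eqeps}
L\text{ is holomorphic on }B_\eps\quad\text{and}\quad|L-zw|\le\eps^K\text{ on }B_\eps .
\end{equation}
The series $L_n\circ\Psi_n$ is admissible for the original map $F_n$. Our choice of the sequence therefore forces $\eps_n\to0$. We shall contradict the maximality of $\eps$.

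\subsection{The slope of the foliation}

Equation~\eqref{eqadm} is not suited to analytic continuation, since we do not control the domain of $\Gamma$. We work with the tangent directions of the leaves. We use complex polar coordinates
\[
z=re^{i\theta},\qquad w=re^{-i\theta},\qquad r\in\C,\quad\theta\in\C/2\pi\Z,
\]
in which $R=r^2$, $Y=\pa_\theta$ and $X=A\pa_R+\Om\pa_\theta$. The map $F$ is always lifted so as to be close to $(r,\theta)\mapsto(r,\theta+2\pi\om)$.

\begin{definition}
The line spanned by $Y-SX$ is said to have \emph{slope} $S$. The slope of the foliation is the function $S=YL/XL$.
\end{definition}

By \eqref{eqadm}, $dL\wedge d(L\circ F^{\pm1})=0$ on $B_{\eps/2}$. So the field of lines $\ker dL$ is invariant there.

By \eqref{eqeps} and the Schwarz lemma, $|L-zw|\le\|\ze\|^K$ on $B_\eps$. For $|r|<\eps/6$ and $|\Im\theta|<1$, Cauchy's inequalities then give $YL=O(|r|^K)$ and $XL=ar^{K-1}(1+O(r))$. Hence there is $C_0>0$, independent of $n$, such that
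\begin{equation}\label{eqinit}
S\text{ is holomorphic and }|S|\le C_0|r|\qquad\text{for }|r|<\eps/6,\ |\Im\theta|<1 .
\end{equation}
The same argument works on any wider strip $|\Im\theta|\le W$, with other constants.

Introduce the primitives
\[
U(R)=\int\frac{dR}{A(R)},\qquad\Theta(R)=\int\frac{\Om(R)\,dR}{A(R)},
\]
obtained by integrating the Laurent series term by term. Each may contain a multiple of $\log R$, which we follow by continuity.

\begin{lemma}\label{lemstep}
Fix $W>0$. The following hold for $|\Im\theta|\le W$ and for $r\ne0$ in a disc independent of $n$.
\medskip

\noindent (i) One has
\begin{align*}
U\circ F^{\pm1}&=U\pm1+O(|R|^K),\\
(\theta-\Theta)\circ F^{\pm1}&=\theta-\Theta\pm2\pi\om+O(|R|^K).
\end{align*}

\noindent (ii) The differential of $F^{\pm1}$ maps a line of slope $S$, with $|S|\le1$, to a line of slope $S+O(|R|^K)$. The new slope depends holomorphically on $S$ and on the base point.
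\end{lemma}

\begin{proof}
For $G$ these statements hold without error terms, because $XU=1$, $X(\theta-\Theta)=0$, and $G$ preserves $X$ and $Y$.

Use the coordinates $(\log R,\theta)$. By \eqref{eqprep} and Cauchy's inequalities on a slightly wider strip, $F^{\pm1}-G^{\pm1}$ and its first derivatives are $O(|r|^{M-1})$. The derivatives of $U$ and $\Theta$ with respect to $\log R$ are $O(|r|^{-2k})$. The matrix of the frame $(X,Y)$ is bounded together with its derivatives, and its inverse is $O(|r|^{-2k})$. So the errors in (i) are $O(|r|^{M-1-2k})$, and the matrix of $DF^{\pm1}$ in this frame is $\mathrm{Id}+O(|r|^{M-1-2k})$. Finally, $M-1-2k=2K$.
\end{proof}

The main step is that the slope extends to much larger radii while keeping essentially the same bound.

\begin{proposition}\label{propext}
Let $\La>1$. For $n$ large enough, $S$ extends holomorphically to a neighbourhood of $\{|r|\le\La\eps\}\times\R/2\pi\Z$, and $|S|\le2C_0\eps$ on this set.
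\end{proposition}

\subsection{Proof that Proposition~\ref{propext} implies Theorem~\ref{gap}}

The integral curves of $Y-SX$ are the solutions of
\begin{equation}\label{eqleaf}
\frac{dr}{d\theta}=-\frac{S\,A(r^2)}{2r\big(1-S\,\Om(r^2)\big)} .
\end{equation}
Fix $\La$ and take $n$ large. For $|r|\le\La\eps$ and real $\theta$, the right-hand side is holomorphic in $r$ and bounded by $C_1\eps(\La\eps)^{2k+1}$. The constant $C_1$ depends neither on $n$ nor on $\La$.

Let $\theta_0\in[0,2\pi]$ and $|r_0|\le\La\eps/2$. The solution with $r(\theta_0)=r_0$ exists on $[0,2\pi]$, stays in $|r|<\La\eps$, and is holomorphic in $r_0$. With $C_2=4\pi C_1$, it satisfies
\[
|r(0)\,r(\pi)-r_0^2|\le C_2\La^{K-1}\eps^K .
\]
For small $r_0>0$ it describes a real leaf, which meets the real axis at $r(0)$ and at $-r(\pi)$. Since $L$ is balanced,
\[
L(r_0e^{i\theta_0},r_0e^{-i\theta_0})=r(0)\,r(\pi).
\]
The two sides thus have the same Taylor series in $r_0$.

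By Cauchy's inequalities, each homogeneous component of $L-zw$ is bounded by $C_2\La^{K-1}\eps^K$ on the torus $|z|=|w|=\La\eps/2$, hence on $B_{\La\eps/2}$. Summing the components, we find that $L$ is holomorphic on $B_{\La\eps/4}$ and that $|L-zw|\le C_2\La^{K-1}\eps^K$ there. If $\La>\max(4,4^KC_2)$, then \eqref{eqeps} holds with $\La\eps/4$ in place of $\eps$. This contradicts the maximality of $\eps$ and proves the first assertion.

For the second assertion, let $F_n\to F_*$ be maps of type $(j,k)$ with analytic foliations, with $F_*$ of the same type. Choose admissible series $L_n$ bounded by $1$ on $B_{\De_0}$. By Montel's theorem we may assume that $L_n\to L$. The coefficients of $\Gamma_n$ are obtained recursively by restricting $L_n\circ F_n=\Gamma_n\circ L_n$ to $w=z$, so they converge too. Hence $L$ is a convergent admissible series for $F_*$.\qed

\subsection{Proof of Proposition~\ref{propext} when $j=k$}

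Let $u=-1/(kaR^k)$ and $W=2+2\pi\sup_n|b_n/a_n|$. We have $Xu=1+O(R)$ and $X(\theta-\frac ba\log R)=O(R^{k+1})$. For $|\Im\theta|\le W$ and small $r$, \eqref{eqprep} therefore gives
\begin{align}
u\circ F^{\pm1}&=u\pm1+O(R),\label{equ}\\
\big(\theta-\tfrac ba\log R\big)\circ F^{\pm1}&=\theta-\tfrac ba\log R\pm2\pi\om+O(R^{k+1}).\label{eqth}
\end{align}
Fix a sign, and take a point $\ze$ with
\begin{equation}\label{eqpetal}
0<|r|<r_1,\qquad|\arg(\pm u)|<3\pi/4,\qquad|\Im\theta|<1,
\end{equation}
where $r_1$ is small and independent of $n$. Let $u_m,R_m,\theta_m$ be the coordinates of $\ze_m=F^{\pm m}(\ze)$.

Note that $|u\pm m|\ge0.38\,(|u|+m)$. As long as the previous iterates satisfy $|\Im\theta|\le W$, induction on \eqref{equ} gives
\[
|u_m-u\mp m|\le\frac m{10},\qquad|u_m|\ge\frac{|u|+m}4,\qquad|\arg(\pm u_m)|<\frac{7\pi}8 .
\]
It follows that $|\arg R_m-\arg R|<2\pi$, and that $\sum_m|R_m|^p=O(|R|^{p-k})$ for each $p>k$. Then \eqref{eqth} gives $|\Im\theta_m|\le1+2\pi|b/a|+O(R)<W$. So the orbit never leaves the strip, and it tends to the origin.

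For large $m$, the slope $S(\ze_m)$ is defined and tends to $0$. Pull the corresponding line back to $\ze$. By invariance near the origin, the result does not depend on $m$. By Lemma~\ref{lemstep}(ii), its slope is holomorphic in $\ze$ and is $O(\sum_m|R_m|^K)=O(|R|^{k+3})$. It equals $S$ when $r$ is small enough.

The conditions \eqref{eqpetal}, for both signs, define sectors that cover the punctured disc $0<|r|<r_1$. Each component of the overlap of two sectors reaches $r=0$, so the extensions agree. Thus $S$ is holomorphic and $O(|r|^{2k+6})$ for $|r|<r_1$ and $|\Im\theta|<1$. Since $\eps\to0$, the proposition follows.\qed

\section{The case of a dominant twist}\label{sectwist}

Assume now that $j<k$, and put $\ell=k-j$ and $\rho=\eps^2$.

For real $\delta$, the function $\Im(\theta-\Theta-\delta U)$ is almost invariant, by Lemma~\ref{lemstep}(i). Above a level curve of $\Im(\Theta+\delta U)$ it differs from $\Im\theta$ by a constant. Along such a curve we shall build a thin domain on which $\Im\theta$ stays bounded and from which $S$ automatically extends. We shall then slide this domain away from the origin.

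\subsection{Good points and characteristic curves}

Write $r=\eps e^{-\xi/2}$, so that $R=\rho e^{-\xi}$, with $\xi=\sigma+i\al\in\C$. Since $k,\ell\ge1$,
\begin{equation}\label{eqlimit}
u_n:=-ka\rho^kU\longrightarrow e^{k\xi},\qquad v_n:=-\frac{\ell a}{b}\rho^\ell\,\Theta\longrightarrow e^{\ell\xi},
\end{equation}
uniformly on compact subsets of $\C$. By \eqref{eqinit}, the function
\[
f_n(\xi,\theta)=S/\eps
\]
is holomorphic and bounded by $C_0$ for $\sigma>4$ and $|\Im\theta|<1$. For $Z\subset\C$ and $0<c<1$, set
\[
\cT_c(Z)=\big\{(\xi,\theta)\ \big|\ \operatorname{dist}(\xi,Z+\R_{\ge0})<c,\ |\Im\theta|<c\big\}.
\]

\begin{definition}
A point $\xi\in\C$ is \emph{good} if there is $c\in(0,1)$ such that, for all large $n$, the function $f_n$ continues holomorphically from large $\sigma$ to $\cT_c(\{\xi\})$, and
\[
\limsup_{n\to\infty}\ \sup_{\cT_c(\{\xi\})}|f_n|\le C_0 .
\]
\end{definition}

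All points with $\sigma>4$ are good. Two such continuations agree on the intersection of their domains, because this intersection is connected and, if non-empty, reaches large $\sigma$. By a finite covering, the property in the definition holds on some $\cT_c(Z)$ whenever $Z$ is a compact set of good points.

For $\delta\in\R$, let $\ph_\delta(\xi)=e^{\ell\xi}+\delta e^{k\xi}$. Its critical points, if any, are non-degenerate and spaced by $2\pi i/j$.

\begin{definition}
A \emph{characteristic curve} is a real-analytic graph $\sigma=g(\al)$, over an open interval of length at most $2\pi/k$, such that for some $\delta\in\R$:
\begin{enumerate}[--]
\item $\Im\ph_\delta$ is constant on the graph;
\item every point of the graph at which $j\al\in\pi\Z$ is a critical point of $\ph_\delta$.
\end{enumerate}
\end{definition}

Such a curve contains at most one critical point. Its real translates are characteristic too, for other values of $\delta$.

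\begin{lemma}\label{lemtrans}
Along a characteristic curve, the derivative of $\Im e^{k\xi}$ does not vanish.
\end{lemma}

\begin{proof}
Let $\xi'=g'(\al)+i$, and suppose that $e^{k\xi}\xi'$ is real at some point. Since $\ph_\delta'(\xi)\xi'$ is real, so is $e^{\ell\xi}\xi'$. Hence $e^{j\xi}$ is real, and the point is critical. At a critical point, differentiating twice along the curve shows that $\ph_\delta''(\xi)(\xi')^2=jk\delta e^{k\xi}(\xi')^2$ is real, and $\delta\ne0$. It follows that $\xi'$ is real, which is absurd.
\end{proof}

\begin{lemma}\label{lemcurves}
For each $m\in\Z$ there is a characteristic curve over an interval $(\al_-,(m+1)\pi/k)$, with $\al_-<m\pi/k$, on which $\sigma\to+\infty$ as $\al\to(m+1)\pi/k$. For $m=0$ one can take $\al_-=-\pi/k$, with $\sigma\to+\infty$ at both ends.
\end{lemma}

\begin{proof}
Put $x=e^\sigma$ and $\be=\al-m\pi/k$. Let $\psi\in[0,\pi)$ be congruent to $\ell m\pi/k$ modulo $\pi$, and set
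\[
p(\be)=\sin(\psi+\ell\be),\qquad q(\be)=\sin k\be .
\]
Then $\Im e^{\ell\xi}=\pm x^\ell p$ and $\Im e^{k\xi}=\pm x^kq$. The condition $j\al\in\pi\Z$ reads $j\be\equiv\psi$ modulo $\pi$. The function
\[
H=\frac{x^\ell p}{\ell}-\frac{x^kq}{k}
\]
is a real multiple of some $\Im\ph_\delta$, and it has a critical point at $x=1$, $\be=\be_*:=\psi/j$. There are three cases.
\medskip

\noindent\textbf{(a)} \emph{$\be_*=0$.} This includes $m=0$. The graph
\[
x^j=\frac{k\sin\ell\be}{\ell\sin k\be},\qquad|\be|<\pi/k,
\]
lies in $\{H=0\}$. It meets the lines $j\al\in\pi\Z$ only at the critical point, and $x\to\infty$ at both ends.
\medskip

\noindent\textbf{(b)} \emph{$0<\be_*<\pi/k$.} Here $0<\psi+\ell\be<\pi$ on $[0,\pi/k]$, so $p>0$ there. For $0<\be<\pi/k$, the function $x\mapsto H$ increases from $0$ until $x^j=p/q$, and then decreases to $-\infty$. Its maximum is
\[
H^*(\be)=\frac{j}{k\ell}\,p^{k/j}q^{-\ell/j},\qquad\text{with}\qquad
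\frac{d}{d\be}\log H^*=\frac{k\ell}{j}\big(\cot(\psi+\ell\be)-\cot k\be\big).
\]
This derivative has the sign of $\be-\be_*$. So for $\be\ne\be_*$ the equation $H=H^*(\be_*)$ has two simple roots $x_-(\be)<x_+(\be)$. They merge at the critical point. That point is a non-degenerate saddle with $\pa_\sigma^2H=-jq\neq0$, so near it the level set consists of two analytic graphs over $\be$ that cross transversally.

The function equal to $x_-$ for $\be\le\be_*$ and to $x_+$ for $\be\ge\be_*$ is therefore analytic. At $\be=0$ the equation has one positive root, at which $\pa_xH>0$. So the graph continues to small negative $\be$. As $\be\to\pi/k$, we have $x_+^j\ge p/q\to\infty$. The only point of the graph with $j\al\in\pi\Z$ is the critical point.
\medskip

\noindent\textbf{(c)} \emph{$\be_*\ge\pi/k$.} Consider the equation $x^\ell p+x^kq=1$. For $0<\be<\pi/k$ we have $q>0$, and for $\be=0$ we have $q=0<p$. In both cases Descartes' rule of signs gives exactly one positive root, which is simple. This root is analytic in $\be$ and continues to small negative $\be$. As $\be\to\pi/k$, we have $q\to0$ and $p\to-\sin(\psi-j\pi/k)\le0$, so $x\to\infty$. The graph has no point with $j\al\in\pi\Z$.
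\end{proof}

\subsection{A continuity principle}

\begin{proposition}\label{propcont}
Let $\gamma=\{g(\al)+i\al\mid\al_0\le\al\le\al_1\}$ be a compact arc of a characteristic curve. If its two endpoints are good, then so is every point $\sigma+i\al$ with $\al_0<\al<\al_1$ and $\sigma>g(\al)$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of the two endpoints. Choose $c\in(0,1)$ and numbers $C_n\ge C_0$, with $C_n\to C_0$, such that $f_n$ is holomorphic and $|f_n|\le C_n$ on $\cT_c(Z)$. Choose $s_1>0$ with $\gamma+s_1\subset\{\sigma>6\}$. We shall slide $\gamma+s$ from $s=s_1$ down to $s=0$. All estimates below are uniform in $s\in[0,s_1]$.
\medskip

\noindent\textbf{(a) Exact level curves.} By \eqref{eqlimit},
\[
\ph_{n,s}(\xi):=e^{-\ell s}v_n(\xi+s)+\delta e^{-ks}u_n(\xi+s)\longrightarrow\ph_\delta(\xi).
\]
Let $\gamma'$ be a slightly longer compact arc of the same curve. We define holomorphic functions $\chi$ and $\chi_{n,s}$ on a thin simply connected neighbourhood of $\gamma'$.

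If $\gamma'$ contains no critical point, pick $\xi_0\in\gamma$ and put $\chi=\ph_\delta-\ph_\delta(\xi_0)$ and $\chi_{n,s}=\ph_{n,s}-\ph_{n,s}(\xi_0)$.

Suppose that $\gamma'$ contains a critical point $\xi_0$. On $\gamma'$, the function $\ph_\delta-\ph_\delta(\xi_0)$ is real, has a double zero at $\xi_0$, and is strictly monotone on each side of $\xi_0$. So it equals $\pm\chi^2$, with $\chi$ holomorphic and real on $\gamma'$. By Hurwitz's theorem, $\ph_{n,s}$ has a critical point $\xi_{n,s}\to\xi_0$, and $\ph_{n,s}-\ph_{n,s}(\xi_{n,s})$ has no other zero near $\gamma'$. So it equals $\pm\chi_{n,s}^2$, with $\chi_{n,s}\to\chi$.

In both cases $\Im\chi=0$ and $\chi'\ne0$ on the graph $\gamma'$, so $\pa_\sigma\Im\chi\neq0$ there. By the implicit function theorem, $\Im\chi_{n,s}=0$ defines a graph over a neighbourhood of $[\al_0,\al_1]$. This graph depends continuously on $s$ and tends to the graph of $g$ in the $C^2$ sense. Let $\gamma_{n,s}$ be its translate by $s$. On $\gamma_{n,s}$ we have
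\[
\Im(\Theta+\delta_sU)=c_s,\qquad\delta_s=\frac{kb}{\ell}\,\delta e^{-js}\rho^j,
\]
for a real constant $c_s$ that depends continuously on $s$.
\medskip

\noindent\textbf{(b) The domains $E_s$.} By Lemma~\ref{lemtrans}, $e^{k\xi}$ is injective near $\gamma'$. By \eqref{eqlimit}, $U$ is thus a coordinate on a neighbourhood of $\gamma+s$ of fixed size. By the same lemma, $\gamma_{n,s}$ is a graph $\Re U=\mu(\Im U)$, with $\mu'=O(1)$ and $\mu''=O(\rho^k)$.

Let $y$ be the affine function of $\Im U$ that equals $-1$ and $1$ at the points of $\gamma_{n,s}$ above $\al_0$ and $\al_1$. Its derivative has exact order $\rho^k$. Put
\[
t=\Re U-\mu(\Im U),\qquad\eta=\theta-\Theta-\delta_sU+ic_s,\qquad h=\frac c4\big(1+y^2-\rho^{2k+1}t^2\big).
\]
Then $(U,\eta)$, with $\eta\in\C/2\pi\Z$, are holomorphic coordinates. Define
\[
V_s=\{|t|<1,\ |y|<1\},\qquad E_s=\{(U,\eta)\mid U\in V_s,\ |\Im\eta|<h(U)\}.
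\]
On $V_s$, the Laplacian of $y^2$ in the variable $U$ is positive of exact order $\rho^{2k}$, while that of $t^2$ is $O(1)$. Hence
\begin{equation}\label{eqsubh}
h\text{ is strictly subharmonic on }V_s,\qquad c/5\le h\le c/2 .
\end{equation}

On $\ov E_s$, the point $\xi$ lies within $O(\rho^k)$ of $\gamma_{n,s}$. Also $\Im\theta=\Im\eta+O(\rho^j)$ there, because the derivative of $\Theta+\delta_sU$ with respect to $U$ is $\Om+\delta_s=O(\rho^j)$. We draw three consequences.
\begin{enumerate}[--]
\item Lemma~\ref{lemstep} applies near $\ov E_s$, with errors $O(\rho^K)$.
\item The set $\ov E_{s_1}$ lies in the initial domain $\{\sigma>4,\ |\Im\theta|<1\}$.
\item There is $\kappa\in(0,1)$, independent of $n$ and $s$, such that the two \emph{ends} $\ov E_s\cap\{\pm y\ge1-\kappa\}$ lie in $\cT_c(Z)$.
\end{enumerate}

\noindent\textbf{(c) Sliding.} Fix a large $n$ and write $f=f_n$. We claim that $f$ can be continued analytically along the continuous family of compact sets $\ov E_s$, as $s$ decreases from $s_1$ to $0$, with
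\begin{equation}\label{eqbound}
|f|<C_n\,e^{\rho(1-h)}\qquad\text{on }\ov E_s .
\end{equation}
This means that for each $s$ there is a holomorphic function near $\ov E_s$, and that the functions for nearby values of $s$ are restrictions of it.

The claim holds at $s=s_1$. If it holds on $[s,s_1]$ with $s>0$, then by compactness it holds a little below $s$. So suppose that it holds on $(s,s_1]$, and let us prove it at $s$.

Each compact subset of $E_s$ lies in $E_{s'}$ for all $s'$ close to $s$. We thus obtain a holomorphic function $f$ on the open set $E_s$, which satisfies the non-strict form of \eqref{eqbound}. We must extend it across the boundary and recover the strict inequality. There are three kinds of points.

\emph{The ends.} They are connected and move continuously inside $\cT_c(Z)$, where $f_n$ is single-valued. So $f$ agrees there with the continuation that we already have. It extends across the boundary points with $|y|>1-\kappa$, and $|f|\le C_n<C_ne^{\rho(1-h)}$ at these points.

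\emph{The points with $U\in V_s$.} By \eqref{eqsubh} and Lemma~\ref{lemHartogs}, $f$ extends to a neighbourhood of $\{U\in V_s,\ |\Im\eta|\le h\}$ and satisfies \eqref{eqbound} on this set.

\emph{The sides $t=\pm1$.} Here we use the dynamics. Let
\[
\Sigma^\pm=\ov E_s\cap\{\pm t\ge3/4,\ |y|\le1-\kappa/2\}.
\]
Let $\ze\in\Sigma^\pm$ and $\ze'=F^{\mp1}(\ze)$. By Lemma~\ref{lemstep}(i), passing from $\ze$ to $\ze'$ changes $t$ by $\mp1+O(\rho^K)$, and changes $y$ and $\Im\eta$ by $O(\rho^K)$. Since $t^2-(t\mp1)^2\ge1/2$ and $K=2k+3$,
\[
h(\ze')\ge h(\ze)+\frac c{10}\rho^{2k+1}.
\]
Therefore $\ze'$ belongs to the open set $E_s$.

Push the line of slope $\eps f(\ze')$ forward from $\ze'$ to $\ze$, and call the new slope $\eps\tilde f(\ze)$. By Lemma~\ref{lemstep}(ii), $\tilde f$ is holomorphic near $\Sigma^\pm$. Since $\eps=\rho^{1/2}$,
\[
|\tilde f(\ze)|\le C_ne^{\rho(1-h(\ze))}\,e^{-c\rho^{2k+2}/10}+O(\rho^{2k+5/2})<C_ne^{\rho(1-h(\ze))}.
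\]
It remains to see that $\tilde f=f$ in the interior of $\Sigma^\pm$. For the parameter $s_1$, this identity is the invariance of the foliation. As the parameter decreases to $s$, both sides continue analytically along the path of the point $(t,y,\eta)=(\pm7/8,0,0)$. So the identity holds near this point, and hence on the interior of $\Sigma^\pm$, which is connected.

We have now extended $f$ holomorphically near every point of $\ov E_s$. Each germ is determined by the values of $f$ on $E_s$, so these germs define a holomorphic function on a neighbourhood of $\ov E_s$. This proves the claim.
\medskip

\noindent\textbf{(d) Conclusion.} On $\gamma_{n,s}$ we have $t=0$ and $\Im\eta=\Im\theta$. So $E_s$ contains every $(\xi,\theta)$ with $\xi\in\gamma_{n,s}$, $\al_0<\al<\al_1$ and $|\Im\theta|<c/4$. For fixed $(\al,\theta)$, this point moves in a horizontal line as $s$ varies. By (c), $f_n$ continues along all these lines as far as $\gamma_{n,0}$. It is therefore holomorphic on the set where $\xi$ lies to the right of $\gamma_{n,0}$, $\al_0<\al<\al_1$ and $|\Im\theta|<c/4$. It is bounded there by $C_ne^\rho$. Since $\gamma_{n,0}\to\gamma$ and $C_ne^\rho\to C_0$, the proposition follows.
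\end{proof}

\subsection{Proof of Proposition~\ref{propext} when $j<k$}

We show by induction on $m\ge0$ that all points with $-\pi/k<\al<(m+1)\pi/k$ are good.

Let $\xi$ be such a point; if $m\ge1$ we may assume that $\Im\xi\ge m\pi/k$. Translate the $m$th curve of Lemma~\ref{lemcurves} horizontally so that it passes to the left of $\xi$. Cut it above the height of $\xi$ at a point with $\sigma>4$, which is good. Cut it below that height at a point with $\sigma>4$ if $m=0$, and at a point with $\al$ slightly less than $m\pi/k$ if $m\ge1$. This point is good too, in the second case by the induction hypothesis. By Proposition~\ref{propcont}, $\xi$ is good.

In particular, the segment $Z=\{-2\log\La+i\al\mid0\le\al\le4\pi\}$ consists of good points. For some $c>0$ and all large $n$, the function $f_n$ is thus holomorphic and bounded by $2C_0$ on $\cT_c(Z)$. It is $4\pi i$-periodic in $\xi$ for large $\sigma$, and this identity persists under continuation. So $S=\eps f_n$ is a single-valued function of $(r,\theta)$, with the required domain and bound.\qed
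\medskip

This completes the proofs of Theorems~\ref{gap} and~\ref{main}.

\section{Some questions}\label{secquest}

\noindent{\bf Question 1.} Among the maps of a given type, do those with an analytic foliation form an analytic subset of infinite codimension? We have only shown that they form a closed one.
\smallskip

\noindent{\bf Question 2.} Does Theorem~\ref{main}(iii) hold for every irrational $\om$ in the remaining case, where $D=N+1$ is even? The first instance is that of quadratic maps.
\smallskip

\noindent{\bf Question 3.} For every irrational $\om$, the maps
\[
z\mapsto\la z(1-|z|^2)e^{\pi(z-\bar z)}+it\la(z+\bar z)^5
\]
are of type $(1,1)$. By Proposition~\ref{propline} and Theorem~\ref{gap}, their foliation diverges for $t$ in an open subset of $\R$ of full measure. Does it diverge for all $t\neq0$? A single explicit value of $t$ would answer Question~1 of \cite{CSW}.

\appendix
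\section{A Hartogs lemma with a bound}

The following is a version of Hartogs' classical extension argument.

\begin{lemma}\label{lemHartogs}
Let $V\subset\C$ be open, let $h\colon V\to\R_{>0}$ be smooth with positive Laplacian, and let $C,\rho>0$. Let $f$ be holomorphic on
\[
E=\{(U,\eta)\in V\times\C/2\pi\Z\mid|\Im\eta|<h(U)\},
\]
with $|f|\le Ce^{-\rho h}$. Then $f$ extends holomorphically to a neighbourhood of $\{U\in V,\ |\Im\eta|\le h(U)\}$, and $|f|<Ce^{-\rho h}$ on this set.
\end{lemma}

\begin{proof}
Fix $U_0\in V$ and let
\[
p(U)=h(U_0)+2\,\pa_Uh(U_0)\,(U-U_0)+\pa_U^2h(U_0)\,(U-U_0)^2 .
\]
By Taylor's formula, there are a closed disc $D\subset V$ centred at $U_0$ and $\kappa>0$ such that $0<\Re p\le h$ on $D$ and $\Re p\le h-\kappa$ on $\pa D$.

Expand $f=\sum_{m\in\Z}f_m(U)e^{im\eta}$. The coefficients are holomorphic on $V$ and satisfy $|f_m|\le Ce^{-|m|h}$. Thus $|f_me^{|m|p}|\le Ce^{-|m|\kappa}$ on $\pa D$, and hence on $D$. The series therefore converges locally uniformly for $U$ in the interior of $D$ and $|\Im\eta|<\Re p+\kappa$. This is a neighbourhood of $\{U_0\}\times\{|\Im\eta|\le h(U_0)\}$, which gives the extension.

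Now let $\eta_0=x+i\nu h(U_0)$, with $x\in\R$ and $-1\le\nu\le1$. The holomorphic disc $U\mapsto(U,x+i\nu p(U))$, $U\in D$, lies in $\{|\Im\eta|\le h\}$ and is centred at $(U_0,\eta_0)$. Its boundary lies in $E$, and $|fe^{\rho p}|\le Ce^{-\rho\kappa}$ there. By the maximum principle, $|f(U_0,\eta_0)|\le Ce^{-\rho\kappa}e^{-\rho h(U_0)}$.
\end{proof}

\end{document}
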